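# Mirabolic invariance for GL₂ₙ(F)/GLₙ(E): counterexamples and a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a quadratic extension of local fields of characteristic zero. The main theorem of arXiv:2008.08463 asserts that, on a $\mathrm{GL}_n(E)$-distinguished irreducible representation of $\mathrm{GL}_{2n}(F)$, every functional invariant under the mirabolic subgroup of $\mathrm{GL}_n(E)$ is $\mathrm{GL}_n(E)$-invariant. We show by explicit convergent integrals that this is false for every $n\ge1$ and every $E/F$. For $p$-adic $F$, we then determine exactly which unitary representations satisfy the assertion.

## 1. Introduction

Let $F$ be a local field of characteristic zero and $E/F$ a quadratic field extension. Write
$$G_k=\mathrm{GL}_k(F),\qquad H_m=\mathrm{GL}_m(E)\subset \mathrm{GL}_F(E^m)=G_{2m},\qquad \nu=|{\det}_F|.$$
Let $P_m=H_{m-1}\ltimes U_m\subset H_m$ be the mirabolic subgroup, consisting of the matrices with last row $(0,\dots,0,1)$. Here $U_m\cong E^{m-1}$. Put $G=G_{2n}$, $H=H_n$ and $P=P_n$, and identify $E^\times$ with the centre of $H$.

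Representations are smooth. For $F=\mathbb R$ they are Casselman–Wallach representations, and functionals are continuous. A representation of $G_{2m}$ is *distinguished* if it has a nonzero $H_m$-invariant functional.

Theorem 1.1 of Lu [Lu] states that every irreducible distinguished representation $\pi$ of $G$ satisfies
$$\operatorname{Hom}_P(\pi,\mathbb C)=\operatorname{Hom}_H(\pi,\mathbb C).\tag{L}$$

The aim of this work was a simpler proof of that theorem. **No proof exists, because the theorem is false.** For $n=1$ the group $P$ is trivial, so (L) would force $E^\times$ to act trivially on every irreducible distinguished representation of $\mathrm{GL}_2(F)$. The failure persists in every rank.

### Previous results

The model for (L) is Bernstein's theorem that mirabolic-invariant distributions on $\mathrm{GL}_k(F)$ are conjugation invariant [Ber]. The analogue of (L) for $(\mathrm{GL}_k(E),\mathrm{GL}_k(F))$ is due to Offen [Off] and Kemarsky [Kem]. The analogue for the $p$-adic pair $(G_k,G_1\times G_{k-1})$ is due to Gurevich [Gur]. None of these results is affected by this paper.

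For the present pair and $p$-adic $F$, Guo [Guo] proved that
$$\dim\operatorname{Hom}_{H_m}(\pi,\mathbb C)\le1\quad\text{for every irreducible representation }\pi\text{ of }G_{2m}.\tag{1}$$
I know of no earlier counterexample to (L).

### New results

**Theorem A.** *Let $E/F$ and $n\ge1$ be arbitrary.*

1. *Some irreducible distinguished principal series of $G$ has infinitely many linearly independent $P$-invariant functionals that are not $H$-invariant. If $n\ge2$, it also has a functional that is invariant under the whole parabolic subgroup $E^\times P$ but not under $H$.*
2. *The irreducible tempered spherical representation $1\times\cdots\times1$ of $G$ is distinguished and violates (L).*

Here $\times$ denotes normalized parabolic induction.

Now let $F$ be $p$-adic. Write $Z(\mathfrak m)$ for the irreducible representation attached to a multisegment $\mathfrak m$ by Zelevinsky [Zel]. The *length* of a segment $\{\nu^a\rho,\dots,\nu^b\rho\}$ is $b-a+1$. The representation $Z(\mathfrak m)$ is generic exactly when all its segments have length one.

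For $\rho$ unitary cuspidal, the Speh representation $u(\rho,t,l)$ is $Z(\Delta_1+\dots+\Delta_t)$, where $\Delta_i$ has length $l$ and is centred at $\nu^{i-(t+1)/2}\rho$. By Tadić [Tad], the irreducible unitary representations are exactly the products
$$\pi=\prod_j\nu^{\alpha_j}u(\rho_j,t_j,l_j),\qquad -\tfrac12<\alpha_j<\tfrac12,\tag{2}$$
in which the factors with $\alpha_j\neq0$ occur in pairs $\nu^\alpha u\times\nu^{-\alpha}u$. For such a $\pi$, put
$$\pi^\flat=\prod_{j:\ l_j>2}\nu^{\alpha_j}u(\rho_j,t_j,l_j-2).$$
This is again irreducible and unitary. By convention the empty product is distinguished, and a representation of $G_k$ with $k$ odd is not.

**Theorem B.** *Let $F$ be $p$-adic.*

1. *For every irreducible unitary representation $\pi$ of $G$, written as in (2),*
$$\dim\operatorname{Hom}_P(\pi,\mathbb C)=\begin{cases}0&\text{if $\pi^\flat$ is not distinguished,}\\ 1&\text{if $\pi^\flat$ is distinguished and all $l_j\ge2$,}\\ \infty&\text{if $\pi^\flat$ is distinguished and some $l_j=1$.}\end{cases}$$
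*Hence a distinguished unitary representation $Z(\mathfrak m)$ satisfies (L) if and only if $\mathfrak m$ has no segment of length one.*
2. *For every irreducible generic $\pi$, unitary or not, $\operatorname{Hom}_P(\pi,\mathbb C)$ is infinite-dimensional. Hence (L) fails for all generic distinguished representations.*

I do not classify the representations satisfying (L) over $\mathbb R$, or among the $p$-adic representations that are neither unitary nor generic. The proofs of Theorems A and B use nothing from [Lu].

## 2. Proof of Theorem A

We use one standard irreducibility criterion. The representation $|\cdot|^{s_1}\times\dots\times|\cdot|^{s_N}$ is irreducible in each of the following cases:

- $F$ is $p$-adic and no character $|\cdot|^{s_j-s_k}$ equals $|\cdot|$ [BZ2, Theorem 4.2];
- $F=\mathbb R$ and no $s_j-s_k$ is an odd integer [Kos, SV].

Note also that $E^\times/F^\times$ is an infinite compact abelian group. It therefore has infinitely many characters, all unitary.

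### Part 1

Fix $\epsilon\in E\setminus F$. Let $B\subset G$ be the upper triangular subgroup for the ordered $F$-basis
$$e_1,\dots,e_n,\ \epsilon e_n,\dots,\epsilon e_1$$
of $E^n$. An $E$-linear endomorphism preserving the corresponding flag preserves $F^n$, so its matrix has entries in $F$. This matrix must then be both upper and lower triangular. Thus $T=B\cap H$ is the diagonal torus $(F^\times)^n$, and the same holds for Lie algebras. Since
$$\dim_F T\backslash H=2n^2-n=\dim_F B\backslash G,$$
the map $T\backslash H\to B\backslash G$ is an open embedding. The modulus character $\delta_B(b)=\prod_j|b_{jj}|^{2n+1-2j}$ is trivial on $T$.

Choose $t\in\mathbb R$ such that the character $|\cdot|^{2it}$ is nontrivial. Let $G$ act by right translation on
$$\pi=\{f:G\to\mathbb C\text{ smooth}\ :\ f(bg)=\delta_B(b)^{1+it}f(g)\}.$$
The normalized parameters satisfy $s_j-s_k=(1+2it)(k-j)$, so $\pi$ is irreducible.

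For $f\in\pi$, the function $|f|$ transforms by $\delta_B$, so it is a continuous density on the compact space $B\backslash G$. Integration of densities over the open orbit is $H$-invariant, so it is integration against an invariant measure $dh$ on $T\backslash H$. With $K$ a maximal compact subgroup of $G$ and suitably normalized measures, we obtain
$$\int_{T\backslash H}|f(h)|\,dh\le\int_K|f(k)|\,dk<\infty.$$
Hence every $\phi\in L^\infty(T\backslash H)$ defines a functional
$$\lambda_\phi(f)=\int_{T\backslash H}f(h)\phi(h)\,dh,$$
which is continuous when $F=\mathbb R$.

The map $\phi\mapsto\lambda_\phi$ is $H$-equivariant. It is injective, because every function in $C_c^\infty(T\backslash H)$ is the restriction of some $f\in\pi$ supported in $BH$. So $\lambda_\phi$ is invariant under a subgroup of $H$ if and only if $\phi$ is right invariant under it. Taking $\phi=1$ shows that $\pi$ is distinguished.

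Let $(y_1(h),\dots,y_n(h))$ be the last row of $h^{-1}\in\mathrm{GL}_n(E)$. Each $y_j$ is nonzero almost everywhere and is right $P$-invariant. Left translation by $T$ multiplies $y_j$ by an element of $F^\times$. So each character $\omega$ of $E^\times/F^\times$ gives a right $P$-invariant element
$$\phi_\omega(h)=\omega(y_1(h))$$
of $L^\infty(T\backslash H)$. It satisfies $\phi_\omega(hz)=\omega(z)^{-1}\phi_\omega(h)$ for $z\in E^\times$. The functionals $\lambda_{\phi_\omega}$ are therefore $P$-invariant and linearly independent, and they are not $H$-invariant when $\omega\ne1$.

If $n\ge2$ and $\omega\neq1$, the function $\omega(y_1/y_2)$ is right $E^\times P$-invariant and is not almost everywhere constant. This gives the last assertion. ∎

### Part 2

Let $\Pi_n=1\times\dots\times1$, with $2n$ factors. It is irreducible by the criterion above. We prove the following by induction on $n$:

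> For each character $\omega$ of $E^\times/F^\times$ there is a nonzero $P$-invariant functional $\mu_\omega$ on $\Pi_n$ with $\mu_\omega\circ\Pi_n(z)=\omega(z)\mu_\omega$ for $z\in E^\times$. Moreover, $\mu_1$ is $H$-invariant.

For $n=1$, the group $E^\times/F^\times$ acts simply transitively on $\mathbb P^1(F)$. So $\Pi_1|_{E^\times}=C^\infty(E^\times/F^\times)$, and the Fourier coefficients are the required functionals. Call them $\ell_\omega$.

Let $n\ge2$, and let $\lambda\ne0$ be an $H_{n-1}$-invariant functional on $\Pi_{n-1}$. Let $Q\subset G$ be the stabilizer of the $F$-plane $L=Ee_n$, and put $Q_H=Q\cap H$. For $q\in Q$, write $a(q)$ and $d(q)$ for its actions on $L$ and $E^n/L$. The unipotent radicals of $Q$ and $Q_H$ are $\operatorname{Hom}_F(E^n/L,L)$ and $\operatorname{Hom}_E(E^n/L,L)$. Therefore
$$\delta_Q(q)^{1/2}=\nu(a(q))^{n-1}\nu(d(q))^{-1}=\delta_{Q_H}(q)\qquad(q\in Q_H).$$

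Realize $\Pi_n$ as $\operatorname{Ind}_Q^G(\Pi_1\otimes\Pi_{n-1})$, with the tensor product completed if $F=\mathbb R$. For $f\in\Pi_n$ and $h\in H$, put $\Phi_f(h)=(\ell_\omega\otimes\lambda)(f(h))$. Then
$$\Phi_f(qh)=\delta_{Q_H}(q)\,\omega(a(q))\,\Phi_f(h)\qquad(q\in Q_H).\tag{3}$$
So $|\Phi_f|$ is a continuous density on the compact space $Q_H\backslash H=\mathbb P^{n-1}(E)$. The group $U_n=\{u(x):x\in E^{n-1}\}$ parametrizes an open cell whose complement has measure zero. Hence
$$\mu_\omega(f)=\int_{E^{n-1}}\Phi_f(u(x))\,dx$$
converges absolutely, and is continuous in $f$ when $F=\mathbb R$. We check its properties.

- **Invariance under $P$.** Invariance under $U_n$ is clear. For $g\in H_{n-1}$, (3) gives $\Phi_f(u(x)g)=\nu(g)^{-1}\Phi_f(u(g^{-1}x))$. A change of variables then gives invariance under $g$.
- **Action of the centre.** For $z\in E^\times$, (3) gives $\Phi_f(hz)=\omega(z)\Phi_f(h)$.
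- **The case $\omega=1$.** Here $\Phi_f$ is itself a density and $\mu_1(f)$ is its total integral. So $\mu_1$ is $H$-invariant.
- **Nonvanishing.** The group $U_n$ is closed in $\bar N=\operatorname{Hom}_F(L,E^{n-1})$, the unipotent radical opposite to $Q$. Choose $\phi\in C_c^\infty(\bar N)$ with $\int_{U_n}\phi=1$. Take $f$ supported in $Q\bar N$ with $f(\bar n)=\phi(\bar n)\,v\otimes w$. Then $\mu_\omega(f)=\ell_\omega(v)\lambda(w)$, which is nonzero for suitable $v$ and $w$.

Thus $\Pi_n$ is distinguished, and each $\mu_\omega$ with $\omega\neq1$ violates (L). ∎

## 3. Where the argument of [Lu] fails

The argument rests on [Lu, Theorem 3.1]. Let $H$ act on $\mathrm{Mat}_n(E)$ by $x\mapsto hx\bar h^{-1}$. That theorem claims that every $H_{n-1}$-invariant tempered generalized function is invariant under $x\mapsto x^t$. One then uses that $P$ and $P^t$ generate $H$.

For $n=1$, these two groups do not generate $H$. For $n\ge2$, the claim about transposition is false. Write
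$$x=\begin{pmatrix}A&v\\ v^*&c\end{pmatrix},\qquad q(x)=v^*\bar v\in E.$$
An element $g\in H_{n-1}$ sends $(v,v^*)$ to $(gv,v^*\bar g^{-1})$, so $q$ is $H_{n-1}$-invariant. On the other hand, $q(x^t)=\overline{q(x)}$. Choose $0\ne\phi\in C_c^\infty(E)$ with $\phi(\bar z)=-\phi(z)$. Then $\phi\circ q$ is a nonzero, bounded, continuous, $H_{n-1}$-invariant function that is *odd* under transposition.

The descent in [Lu, §3.3] overlooks closed $H_{n-1}$-orbits such as $\{A=0,\ c=0,\ q=z\}$ with $z\in E\setminus F$. Transposition does not preserve these orbits.

## 4. Proof of Theorem B

From now on $F$ is $p$-adic and $\psi$ is a nontrivial additive character of $F$. We write $\mathbf r_{a,b}$ for the normalized Jacquet functor of the standard parabolic subgroup of type $(a,b)$. We write $\operatorname{ind}$ for unnormalized compact induction, and a subscript denotes unnormalized coinvariants. A representation of $G_k$ has *degree* $k$.

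The strategy is to filter by Bernstein–Zelevinsky functors and to discard layers using positivity of central exponents. It goes back to [Ber], and Matringe [Mat] used it for Galois periods. Here we run it with $2\times2$ blocks.

### 4.1. Results quoted

Let $\mu$ be a partition of $k$ whose parts all have the same parity. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak{gl}_k(F)$ with $f$ of Jordan type $\mu$. Let $\mathfrak g_{\ge2}$ be the sum of the eigenspaces of $\operatorname{ad}h$ with eigenvalue at least $2$. The generalized Whittaker functor $W_\mu$ takes coinvariants for the character $\exp X\mapsto\psi(\operatorname{tr}fX)$ of $\exp\mathfrak g_{\ge2}$. It is exact.

In particular, $W_{(r,r)}$ is defined by the upper unitriangular group with $2\times2$ blocks $x_{ij}$ and the character $\psi(\sum_i\operatorname{tr}x_{i,i+1})$.

For a multisegment $\mathfrak m$, let $\lambda(\mathfrak m)$ be the partition whose $j$-th part is the sum of $\deg\rho$ over the segments $\{\nu^a\rho,\dots,\nu^b\rho\}$ of $\mathfrak m$ of length at least $j$. Partitions are ordered by dominance. We use three general facts about $G_k$, none of which involves $E$.

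**(F1)** [Zel, 7.1 and 8.4]. Let $\mathfrak m=\sum_j\mathfrak m_j$. The product $\prod_jZ(\mathfrak m_j)$ contains $Z(\mathfrak m)$ exactly once. Every other constituent is a $Z(\mathfrak n)$, where $\mathfrak n$ arises from $\mathfrak m$ by repeatedly replacing two linked segments by their union and intersection. In particular, $\lambda(\mathfrak n)<\lambda(\mathfrak m)$.

**(F2)** [MW, I.17 and II.2], [Var], [GGS, Theorem E]. We have $W_\mu(Z(\mathfrak m))\ne0$ if and only if $\mu\le\lambda(\mathfrak m)$. If $\mu=\lambda(\mathfrak m)$, this space is one-dimensional.

**(F3)** [KL, Theorem 2.1], transported by the Zelevinsky involution. The constituents of the modules $\mathbf r_{a,b}(u(\rho,t,l))$, over all $(a,b)$, are indexed without repetition by the sequences $l\ge k_1\ge\dots\ge k_t\ge0$. The corresponding constituent is
$$Z\Big(\sum_i\Delta_i'\Big)\otimes Z\Big(\sum_i\Delta_i''\Big),$$
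where $\Delta_i''$ consists of the top $k_i$ elements of $\Delta_i$, and $\Delta_i'=\Delta_i\setminus\Delta_i''$.

### 4.2. A filtration

For a smooth representation $\pi$ of $G$ and $0\le m<n$, define a representation of $G_{2m}$ by
$$D_m=\nu\cdot\big(\mathrm{id}\otimes W_{(n-m,n-m)}\big)\big(\mathbf r_{2m,2n-2m}(\pi)\big).$$

**Lemma 1.** *There are smooth representations $\tau_m$ of $P_m$ for $1\le m\le n$, with $\tau_n=\pi|_P$ and $\tau_1=D_0$, and exact sequences of $H_m$-modules*
$$0\to\operatorname{ind}_{P_m}^{H_m}(\nu\tau_m)\to(\tau_{m+1})_{U_{m+1}}\to D_m\to0\qquad(1\le m<n).\tag{4}$$

*Proof.* Let $\kappa$ be Galois conjugation, so that $\mathcal A=\operatorname{End}_F(E)=E\oplus E\kappa$. View $G_{2m}$ as $\mathrm{GL}_m(\mathcal A)$. Let $\mathcal P_m=G_{2m-2}\ltimes\mathcal U_m$ be the subgroup with last row $(0,\dots,0,1)$ over $\mathcal A$. It contains $P_m$.

On $\mathcal U_{m+1}\cong\mathcal A^m$, define $\theta(x)=\psi(\operatorname{tr}_F(x_m\kappa))$. This character is fixed by $\mathcal P_m$. We may therefore define representations $\pi_m$ of $\mathcal P_m$ by
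$$\pi_n=\pi|_{\mathcal P_n},\qquad\pi_m=(\pi_{m+1})_{\mathcal U_{m+1},\theta}.$$

For $y,w\in E^m$ we have $\theta(y+w\kappa)=\psi(\operatorname{tr}_{E/F}w_m)$. The group
$$H_m\ltimes(\mathcal U_{m+1}/U_{m+1})\cong\mathrm{GL}_m(E)\ltimes E^m$$
acts on $(\pi_{m+1})_{U_{m+1}}$. It is a mirabolic group over $E$, and $\theta$ is the standard character of its unipotent radical. The Bernstein–Zelevinsky exact sequence for this group [BZ1, 5.12], restricted to $H_m$, reads
$$0\to\operatorname{ind}_{P_m}^{H_m}\pi_m\to(\pi_{m+1})_{U_{m+1}}\to(\pi_{m+1})_{\mathcal U_{m+1}}\to0.\tag{5}$$

The last term is the space of coinvariants of $\pi$ for the unipotent radical of type $(2m,2,\dots,2)$ and the character $\psi\big(\sum_{i>m}\operatorname{tr}(x_{i,i+1}\kappa)\big)$. Conjugation by $\operatorname{diag}(1,\kappa,1,\kappa,\dots)\in G_{2n-2m}$ removes $\kappa$ from this formula. The square root of the modulus character of type $(2m,2n-2m)$ equals $\nu^{n-m}$ on $G_{2m}$. Hence
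$$(\pi_{m+1})_{\mathcal U_{m+1}}\cong\nu^{n-m-1}D_m.$$
This also holds for $m=0$. Put $\tau_m=\nu^{m-n}\pi_m|_{P_m}$ and twist (5) by $\nu^{m+1-n}$. ∎

Put $L_m=\operatorname{Hom}_{P_m}(\tau_m,\mathbb C)$ and $L_0=0$. Then $L_n=\operatorname{Hom}_P(\pi,\mathbb C)$. The modulus character of $P_m$ is $\nu$, so Frobenius reciprocity [BZ1, 2.29] gives
$$\operatorname{Hom}_{H_m}\big(\operatorname{ind}_{P_m}^{H_m}(\nu\tau_m),\mathbb C\big)=L_m.$$
Lemma 1 therefore yields exact sequences
$$0\to\operatorname{Hom}_{H_m}(D_m,\mathbb C)\to L_{m+1}\to L_m\qquad(0\le m<n).\tag{6}$$

### 4.3. The size of $W_{(r,r)}$

**Lemma 2.** *Let $b=\prod_jZ(\mathfrak m_j)$ have degree $2r>0$, and let $\mathfrak m=\sum_j\mathfrak m_j$. Then $W_{(r,r)}(b)$ is*

- *zero, if some segment of $\mathfrak m$ has length at least $3$;*
- *one-dimensional, if every segment has length $2$;*
- *infinite-dimensional, otherwise.*

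*Proof.* In the first case $\lambda(\mathfrak m)$ has at least three parts, so $(r,r)\not\le\lambda(\mathfrak m)$. In the second case $\lambda(\mathfrak m)=(r,r)$. Both assertions follow from (F1) and (F2).

In the third case $\lambda(\mathfrak m)\ge(r+1,r-1)$, so $W_{(r+1,r-1)}(b)\ne0$. The diagonally embedded $G_2$ acts smoothly on $W_{(r,r)}(b)$. We claim that the Whittaker coinvariants of this $G_2$-module are isomorphic to $W_{(r+1,r-1)}(b)$. This suffices, because $\mathrm{SL}_2(F)$ acts trivially on every finite-dimensional smooth representation of $G_2$.

The claim is an instance of the orbit-raising argument of [JLS], and we prove it directly. Let $J_k$ be the lower triangular nilpotent Jordan block of size $k$. By the Clebsch–Gordan formula,
$$f=J_r\otimes1_2+1_r\otimes J_2$$
has Jordan type $(r+1,r-1)$. Let $\mathfrak u\subset\mathfrak{gl}_{2r}(F)$ be the algebra of strictly upper triangular matrices. For $X\in\mathfrak u$, put $\varphi(X)=\operatorname{tr}(fX)$, and denote the superdiagonal entries of $X$ by $p_1,q_1,p_2,\dots,q_{r-1},p_r$. Then
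$$\varphi([X,X'])=\sum_{i<r}\big((p_i-p_{i+1})q_i'-(p_i'-p_{i+1}')q_i\big).$$
Consequently the ideals
$$\mathfrak u'=\{q_1=\dots=q_{r-1}=0\},\qquad\mathfrak u''=\{p_1=\dots=p_r\}$$
are both maximal isotropic for this alternating form, and its radical is $\mathfrak c=\mathfrak u'\cap\mathfrak u''$.

The $\psi\circ\varphi$-coinvariants of $b$ for $\exp\mathfrak c$ form a smooth representation of the Heisenberg group $\exp\mathfrak u/\exp(\mathfrak c\cap\ker\varphi)$, with central character $\psi$. By the Stone–von Neumann theorem [MVW, Ch. 2, §I], it is a multiple of the Heisenberg representation. The $\psi\circ\varphi$-coinvariants of $b$ for $\exp\mathfrak u'$ and for $\exp\mathfrak u''$ are both isomorphic to the multiplicity space.

The algebra $\mathfrak u'$ is the nilradical of type $(1,2,\dots,2,1)$, which is $\mathfrak g_{\ge2}$ for $f$. So it gives $W_{(r+1,r-1)}(b)$. The group $\exp\mathfrak u''$ is the semidirect product of the group defining $W_{(r,r)}$ with the diagonal copy of $\left\{\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)\right\}$. On the latter, the character is $\psi(rp)$, which is nontrivial. This proves the claim. ∎

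### 4.4. Unitary representations

Let $\pi$ be as in (2). Put $d_j=\deg\rho_j$ and $c_{ji}=i-(t_j+1)/2$.

By the geometric lemma [BZ2, 2.12] and (F3), $D_m$ has a finite filtration with quotients
$$\nu a_{\mathbf k}\otimes W_{(n-m,n-m)}(b_{\mathbf k}).\tag{7}$$
Here $\mathbf k=(k_{ji})$ chooses one sequence as in (F3) for each factor of $\pi$. The representations $a_{\mathbf k}$ and $b_{\mathbf k}$ are the products of the resulting first and second tensor factors. Each $\mathbf k$ with $\deg a_{\mathbf k}=2m$ occurs once. By Lemma 2, the quotient (7) vanishes unless all $k_{ji}\le2$.

The central character of $\nu a_{\mathbf k}$ has absolute value $|\cdot|^{e(\mathbf k)}$, where
$$e(\mathbf k)=\sum_jd_j\sum_i(l_j-k_{ji})\Big(c_{ji}+\alpha_j+1-\frac{k_{ji}}2\Big).$$

**Lemma 3.** *Suppose all $k_{ji}\le2$. Then $e(\mathbf k)\ge0$, with equality exactly when $k_{ji}=\min(l_j,2)$ for all $j$ and $i$.*

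*Proof.* We have $\sum_ic_{ji}=0$. The pairing of factors in (2) gives $\sum_jd_jt_j\max(l_j-2,0)\,\alpha_j=0$. Therefore
$$e(\mathbf k)=\sum_jd_j\Big(-\sum_ik_{ji}c_{ji}+\sum_ig(l_j,k_{ji},\alpha_j)\Big),$$
where $g(l,k,\alpha)=(l-k)(\alpha+1-k/2)-\max(l-2,0)\,\alpha$.

In the index $i$, the $k_{ji}$ are nonincreasing, while the $c_{ji}$ increase and sum to zero. Chebyshev's sum inequality gives $-\sum_ik_{ji}c_{ji}\ge0$, with equality if $k_{ji}$ is independent of $i$. The values of $g$ are:

| | $k=0$ | $k=1$ | $k=2$ |
|---|---|---|---|
| $l=1$ | $1+\alpha$ | $0$ | does not occur |
| $l\ge2$ | $l+2\alpha$ | $(l-1)/2+\alpha$ | $0$ |

Since $|\alpha|<1/2$, these values are positive except when $k=\min(l,2)$. ∎

*Proof of Theorem B, part 1.* For the unique $\mathbf k$ giving equality in Lemma 3, we have $\nu a_{\mathbf k}=\pi^\flat$. Write $b=b_{\mathbf k}$ for this $\mathbf k$. Its segments have lengths $\min(l_j,2)$. Let $z\in H_m$ be the scalar matrix given by a uniformizer of $F$.

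Suppose first that $2m\ne\deg\pi^\flat$. We show that $L_{m+1}\cong L_m$.

If $m=0$, then some $l_j>2$. So $D_0=0$ by Lemma 2, and $L_1=0=L_0$.

If $m\ge1$, Lemma 3 shows that $z$ acts on every nonzero quotient (7) by a scalar of modulus less than $1$. Hence there is a polynomial $p$ with $p(z)D_m=0$ and $p(1)=1$. The operator $p(z)$ maps the middle term of (4) equivariantly into the left term. The map $\ell\mapsto\ell\circ p(z)$ is then inverse to the restriction map $L_{m+1}\to L_m$.

If $\deg\pi^\flat$ is odd, it follows that $L_n\cong L_0=0$.

Now suppose that $\deg\pi^\flat=2m$. Note that $m<n$. The isomorphisms just proved give $L_m=0$ and $L_n\cong L_{m+1}$. So (6) gives $L_n\cong\operatorname{Hom}_{H_m}(D_m,\mathbb C)$.

Decompose $D_m$ into generalized eigenspaces of $z$. By Lemma 3, it is the direct sum of $\pi^\flat\otimes W_{(n-m,n-m)}(b)$ and a module on which $z-1$ is invertible. Therefore
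$$\operatorname{Hom}_P(\pi,\mathbb C)\cong\operatorname{Hom}_{\mathbb C}\Big(W_{(n-m,n-m)}(b),\ \operatorname{Hom}_{H_m}(\pi^\flat,\mathbb C)\Big).$$
The dimension formula now follows from Lemma 2 and (1).

Finally, let $\pi$ be distinguished. By (1), $\operatorname{Hom}_H(\pi,\mathbb C)$ is a line in $\operatorname{Hom}_P(\pi,\mathbb C)$. The latter space is thus nonzero, and by the dimension formula it equals that line exactly when all $l_j\ge2$. ∎

### 4.5. Generic representations

*Proof of Theorem B, part 2.* Let $\pi$ be irreducible and generic. By Lemma 2, $\tau_1=W_{(n,n)}(\pi)$ is infinite-dimensional.

Let $R=\mathbb C[X^{\pm1}]$, and let $h\in H_m$ act on $R$ as multiplication by $X^{\operatorname{val}_E\det_Eh}$. Put $L_m^R=\operatorname{Hom}_{P_m}(\tau_m,R)$. Since $P_1$ is trivial, $L_1^R$ has infinite rank over $R$.

For $1\le m<n$, the sequence (4) and Frobenius reciprocity give an $R$-linear restriction map $L_{m+1}^R\to L_m^R$. Let $z\in H_m$ be the scalar matrix given by a uniformizer of $E$. The Jacquet modules of $\pi$ have finite length, so $p(z)D_m=0$ for some nonzero polynomial $p$. For $\ell\in L_m^R$, the map $\ell\circ p(z)$ is defined on the middle term of (4) and restricts to $p(X^m)\ell$. Thus the restriction map has torsion cokernel. By induction, $L_n^R$ has infinite rank.

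Given $k$, choose $k$ elements of $L_n^R$ that are linearly independent over $R$. They define a $P$-equivariant map $\pi\to R^k$. The $R$-span $\Lambda$ of its image has rank $k$, and it is free because $R$ is a principal ideal domain. The composite
$$\pi\longrightarrow\Lambda/(X-1)\Lambda\cong\mathbb C^k$$
is surjective and $P$-invariant. Hence $\dim\operatorname{Hom}_P(\pi,\mathbb C)\ge k$ for every $k$. In view of (1), (L) fails. ∎
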